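\documentclass[11pt]{amsart}
\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\teta}{\widetilde{\eta}_{\ZZ}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\spann}{\operatorname{span}_{\NN}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

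\begin{document}
\title{Quasilinear functions and universal extensions of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Constantinescu and Filip proved that the co-Cartesian extensions of the pair of semigroups of a rational polyhedron have an initial object, given explicitly by edge and vertex parameters. We give a short, self-contained proof. Every extension yields a quasilinear function on the relative boundary. Such a function consists of one linear piece for each vertex, and the equations among the parameters say exactly that these pieces match along the edges. The first step needs no polyhedron, and it produces a finitely generated initial object for every free pair of finitely generated semigroups.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This note is about affine semigroups and rational polyhedra, and all its arguments are elementary. The theorem it reproves was found with deformations of toric singularities in mind, and our main tool is borrowed from the same theory.

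\subsection{The semigroups of a polyhedron}
Let $P$ be a rational polyhedron. The integral affine functions that are non-negative on $P$ form a semigroup $S$, and the constant ones form a subsemigroup $T\cong\NN$. Every element of $S$ is uniquely the sum of a constant and an element of the \emph{relative boundary}
\[
B=\{a\in S:\ \min\nolimits_P a<1\}.
\]
A \emph{co-Cartesian extension} is a pair $T'\subseteq S'$ over $T\subseteq S$ which has a decomposition of the same kind, with the same boundary.

\subsection{The universal extension}
Altmann, Constantinescu and Filip \cite{ACF} define a vector space $\cT(P)$ with a coordinate $t_{vw}$ for each compact edge and a coordinate $s_v$ for each vertex. Its equations come from the compact $2$-faces and from the position of the vertices and edges relative to the lattice. From $\cT(P)$ they build a finitely generated co-Cartesian extension $(\tT,\tS)$. Their main theorem \cite[Theorem~8.2]{ACF} states that it is an initial object. (We use the numbering of the arXiv text of April 2020.) This extension underlies the deformations constructed in \cite{ACF2}.

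The proof in \cite{ACF} finds images of all the $s_v$ and $t_{vw}$ in an arbitrary extension. It then verifies each type of equation for these images by a separate calculation, and it finishes with group cohomology. A further argument \cite[Proposition~6.15]{ACF} is needed to see that $(\tT,\tS)$ is an extension at all.

We prove the same statement, including finite generation, in Proposition~\ref{prop:belongs} and Theorem~\ref{thm:main}. No result of \cite{ACF} is used. The existence of an initial object is stated in \cite[Theorem~3.8]{ACF} for any free pair of finitely generated semigroups, while the proof there treats the pairs coming from polyhedra. Theorem~\ref{thm:exists} gives the general case.

\subsection{Linearizing the problem}
Call a function on $B$ \emph{quasilinear} if it respects every sum that stays inside $B$. In any extension, the lifting of the boundary is quasilinear. Conversely, a quasilinear lifting of the boundary generates an extension, and this extension is initial if all real quasilinear functions factor through the lifting. This is the content of Section~\ref{sec:ext}.

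It remains to list the real quasilinear functions. The boundary is covered by the sets $B_v=\{a\in S: a(v)<1\}$, where $v$ runs through the vertices. On $B_v$, a quasilinear function is the restriction of a linear one,
\[
u_v(a)=s_v\,a(v)-\pair{\psi_v}{c},\qquad\text{where $c$ is the linear part of $a$.}
\]
The pieces $u_v$ and $u_w$ match along an edge if and only if $\psi_w-\psi_v=t_{vw}(w-v)$ for some $t_{vw}$ and the equations of $\cT(P)$ for this edge hold, see Lemma~\ref{lem:glue}. One direction of this equivalence constructs $(\tT,\tS)$, and the other shows that it is initial. The closing conditions along $2$-faces become telescoping sums.

\subsection{Origin of the ingredients}
Quasilinear functions and the covering by the sets $B_v$ are taken from the computation of Andr\'e--Quillen cohomology by Altmann and Sletsj\o{}e \cite[(3.1), (4.1)]{AS}. Our Lemma~\ref{lem:vertex} is the case of a ray in their Proposition~(4.2), with essentially their proof. The equations of $\cT(P)$ go back to Altmann's description of infinitesimal deformations \cite[Theorem~2.5]{Alt}, and Proposition~\ref{prop:classify} is a variant of that description. Finite generation via Dickson's lemma follows the idea of \cite[Proposition~7.7]{ACF}.

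Universal semigroups generated by the failure of additivity occur in the work of Olsson on pavings \cite{Ols} and, for finite Abelian groups, in that of Tonini \cite{Ton} and Ahlqvist \cite{Ahl}. Filip's recent Gr\"obner basis construction of universal equivariant deformations \cite{Fil} uses a uniqueness of homogeneous lifts which is analogous to Lemma~\ref{lem:lift}. What we add is the reduction of the theorem of \cite{ACF} to the linear problem, and a direct solution of that problem through the characterization of short edges in Lemma~\ref{lem:short}.

\section{Extending free pairs}\label{sec:ext}

\subsection{Free pairs and their extensions}
A \emph{semigroup} is a subset of a torsion-free Abelian group which contains $0$ and is closed under addition. Torsion-freeness is also the convention of \cite[Subsection~2.5]{ACF}; see Remark~\ref{rem:torsion}. The \emph{relative boundary} of a pair of semigroups $T\subseteq S$ is
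\[
\partial_TS=\{x\in S:\ x-t\notin S\text{ for all }t\in T\setminus\{0\}\}.
\]
The pair is \emph{free} if every $x\in S$ can be written uniquely as $x=\partial(x)+\lambda(x)$ with $\partial(x)\in\partial_TS$ and $\lambda(x)\in T$.

In this section, $(T,S)$ is a free pair of finitely generated semigroups and $B:=\partial_TS$. If a sum of elements of $S$ lies in $B$, then so does each summand. In particular $0\in B$, so $T\cap(-T)=\{0\}$. Thus $T$ spans a pointed cone, and there is a homomorphism $\deg:T\to\NN$ which is positive outside $0$. Let $h_1,\dots,h_r\in B$ be the boundary parts of a finite set of generators of $S$. Then every element of $B$ has the form
\[
h(m):=\textstyle\sum_i m_ih_i\qquad\text{with }m\in\NN^r.
\]

\begin{definition}[{\cite[Definition~3.1]{ACF}}]\label{def:ext}
A \emph{co-Cartesian extension} of $(T,S)$ is a pair $T'\subseteq S'$ with a homomorphism $\pi':S'\to S$ such that
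\begin{enumerate}[label=(\roman*)]
\item $\pi'(T')\subseteq T$, and only $0$ is mapped to $0$;
\item $S'=\partial_{T'}S'+T'$, and $\pi'$ maps $\partial_{T'}S'$ bijectively onto $B$.
\end{enumerate}
A morphism $(T',S')\to(T'',S'')$ is a homomorphism $S'\to S''$ over $S$ which sends $T'$ into $T''$.
\end{definition}

In \cite{ACF} all semigroups are pointed, and in the discrete setup they are finitely generated. Our results cover that category: if $S$ is pointed, then so is $S'$ by (i), and our initial objects will be finitely generated.

\subsection{Quasilinear functions}
\begin{definition}
A function $f$ from $B$ to an Abelian group is \emph{quasilinear} if $f(a+b)=f(a)+f(b)$ whenever $a,b,a+b\in B$. For arbitrary $a,b\in B$ we put
\[
f(a,b):=f(a)+f(b)-f(\partial(a+b)).
\]
\end{definition}

Since $B$ is closed under taking summands, such a function respects sums of any length that lie in $B$. In particular, $f(0)=0$, and the group generated by $f(B)$ is generated by $f(h_1),\dots,f(h_r)$.

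\begin{lemma}\label{lem:lift}
Let $(T',S')$ be a co-Cartesian extension. Each $b\in B$ has exactly one preimage $f'(b)$ in $S'$. The function $f'$ is quasilinear, and $f'(a,b)\in T'$ for all $a,b\in B$.
\end{lemma}

\begin{proof}
Let $f'$ be the inverse of the bijection $\partial_{T'}S'\to B$. Write $x'\in S'$ as $f'(y)+t'$ with $y\in B$ and $t'\in T'$. Then $\pi'(x')=y+\pi'(t')$, so $y=\partial(\pi'(x'))$. If $\pi'(x')\in B$, then $\pi'(t')=0$, hence $t'=0$. This proves the first claim. The other two follow by taking $x'=f'(a)+f'(b)$.
\end{proof}

\subsection{Initial objects}
The converse construction is just as direct.

\begin{proposition}\label{prop:criterion}
Let $G$ be a torsion-free Abelian group, $f:B\to G$ a quasilinear function, and $\pi:G\to S-S$ a homomorphism with $\pi\circ f=\id_B$. Put
\[
T_f:=\spann\{f(a,b):a,b\in B\},\qquad S_f:=f(B)+T_f.
\]
\begin{enumerate}[label={\upshape(\roman*)}]
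\item The pair $(T_f,S_f)$, with the map $\pi$, is a co-Cartesian extension of $(T,S)$.
\item The semigroups $T_f$ and $S_f$ are finitely generated.
\item If every quasilinear function $B\to\RR$ equals $\varphi\circ f$ for some homomorphism $\varphi:G\to\RR$, then $(T_f,S_f)$ is an initial object.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By the definition of $f(a,b)$, the set $S_f$ is a semigroup. We have $\pi(f(a,b))=\lambda(a+b)\in T$. This vanishes only if $a+b\in B$, and then $f(a,b)=0$. As $T$ is pointed, $\pi$ maps $T_f\setminus\{0\}$ into $T\setminus\{0\}$. So if $\pi(f(b)+t)=b+\pi(t)$ is zero, then $b=0$ and $t=0$ by freeness. Moreover, $f(b)-t\in S_f$ with $t\in T_f$ implies $b-\pi(t)\in S$, hence $t=0$. Thus $f(B)$ lies in the boundary of $(T_f,S_f)$. It is the whole boundary because $S_f=f(B)+T_f$.

(ii) For $m\in\NN^r$, the element $\sum_i m_if(h_i)$ of $S_f$ lies over $h(m)$. Hence
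\[
\tau(m):=\textstyle\sum_i m_if(h_i)-f(\partial h(m))
\]
belongs to $T_f$ and lies over $\lambda(h(m))$. Every $f(a,b)$ is of this form. By Dickson's lemma, the set $\{m:h(m)\notin B\}$ has finitely many minimal elements $m'$ in the componentwise order. We show by induction on $\deg\pi(\tau(m))$ that the corresponding $\tau(m')$ generate all $\tau(m)$. If $h(m)\in B$, then $\tau(m)=0$. Otherwise write $m=m'+m''$ with $m'$ minimal and $m''\in\NN^r$, and choose $n\in\NN^r$ with $\partial h(m')=h(n)$. Then $\partial h(m)=\partial h(n+m'')$, and therefore
\[
\tau(m)=\tau(m')+\tau(n+m'').
\]
Since $\pi(\tau(m'))\neq0$, the induction hypothesis applies to the last term. Finally, $S_f$ is generated by $T_f$ and the $f(h_i)$.

(iii) Let $(T',S')$ be a co-Cartesian extension, with $f'$ as in Lemma~\ref{lem:lift}. The group generated by $f'(B)$ is finitely generated and torsion-free, so we may identify it with $\ZZ^q\subseteq\RR^q$. Applying the hypothesis to each coordinate gives a homomorphism $\varphi:G\to\RR^q$ with $\varphi\circ f=f'$. It sends $f(a,b)$ to $f'(a,b)\in T'$, so it maps $T_f$ into $T'$ and $S_f$ into $S'$. It is a map over $S$, because this is true on $f(B)$ and $S_f$ lies in the group generated by $f(B)$. For the same reason, any morphism is determined by its values on $f(B)$, and by Lemma~\ref{lem:lift} it must send $f(b)$ to $f'(b)$.
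\end{proof}

\begin{theorem}\label{thm:exists}
Every free pair of finitely generated semigroups has an initial co-Cartesian extension, and this extension is finitely generated.
\end{theorem}

\begin{proof}
Take the Abelian group with generators $f(b)$, $b\in B$, and relations $f(a)+f(b)=f(a+b)$ for $a,b,a+b\in B$. Let $G$ be its quotient by the torsion subgroup. Every quasilinear function with values in a torsion-free group factors through $G$. For the inclusion $B\subseteq S-S$ this provides $\pi$, and for real functions it is the hypothesis of Proposition~\ref{prop:criterion}(iii).
\end{proof}

\section{The pair associated to a polyhedron}\label{sec:poly}

\subsection{Covering the boundary}
Let $N$ and $M$ be dual lattices, and let $P\subseteq N_\RR$ be a rational polyhedron with at least one vertex. It need not be bounded or full-dimensional. We view $a=[c,k]\in L:=M\oplus\ZZ$ as the affine function $a(x)=\pair{x}{c}+k$, so that $R:=[0,1]$ is the constant function $1$. Let $\sigma$ be the closed cone over $P\times\{1\}$. From now on,
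\[
T:=\NN R\quad\subseteq\quad S:=\sigma^\vee\cap L=\{a\in L:\ a\geq0\text{ on }P\}.
\]
By Gordan's lemma $S$ is finitely generated, and $S-S=L$ because $\sigma$ is pointed. The pair is free, with $\lambda(a)=\lfloor\min_Pa\rfloor R$. Minima are attained at vertices, so the boundary is
\[
B=\bigcup_{v\text{ vertex}}B_v,\qquad B_v:=\{a\in S:\ a(v)<1\}.
\]
In the notation of \cite{ACF}, its elements are the $[c,\eta_\ZZ(c)]$, where $c\in\tail(P)^\vee\cap M$ and $\eta_\ZZ(c):=\lceil-\min_{x\in P}\pair{x}{c}\rceil$. Here $\tail(P)$ is the recession cone.

\begin{example}\label{ex:pinkham}
Let $P=[v,w]=[-\frac12,\frac12]$ and $h_i=[i,1]$. Then $B_v=\{0,h_1\}+\NN h_2$ and $B_w=\{0,h_{-1}\}+\NN h_{-2}$. These sets meet only in $0$. So a quasilinear function is given by four arbitrary values at $h_{\pm1}$ and $h_{\pm2}$.
\end{example}

Near a compact face, the rest of $P$ can be ignored.

\begin{lemma}\label{lem:local}
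Let $F$ be a compact face of $P$, and let $a\in L$ take values in $[0,1)$ on $F$. Then there is an $e\in S$ vanishing on $F$ such that $e$ and $a+e$ lie in $B_v$ for all vertices $v$ of $F$.
\end{lemma}

\begin{proof}
The cone over $F$ is a face of $\sigma$. So some element of $S$ vanishes on $F$ and is positive on all other rays of $\sigma$. Let $e$ be a large multiple of it.
\end{proof}

\subsection{Walking along edges}
The next two lemmas are standard facts about polyhedra. We include their proofs.

\begin{lemma}\label{lem:connected}
Let $a$ be an affine function which is bounded below on a polyhedron $Q$, and let $\rho\in\RR$. Any two vertices with $a<\rho$ are joined by a path of compact edges on which $a<\rho$.
\end{lemma}

\begin{proof}
The edges at a vertex generate its tangent cone. So at a vertex where $a$ is not minimal, $a$ decreases along some edge, and this edge is compact since $a$ is bounded below. Hence every vertex descends to the face $Q_0$ where $a$ is minimal. The same argument, applied to $Q_0$ and a function with a unique minimum on $Q_0$, connects the vertices of $Q_0$.
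\end{proof}

Suppose that a real number $t_{vw}=t_{wv}$ is given for each compact edge $[v,w]$ of $P$. The \emph{closing condition} for a compact $2$-face with cyclically ordered vertices $v_i$ is $\sum_i t_{v_iv_{i+1}}(v_{i+1}-v_i)=0$.

\begin{lemma}\label{lem:closing}
All closing conditions hold if and only if there are points $\psi_v\in N_\RR$, one for each vertex, with
\begin{equation}\label{eq:psi}
\psi_w-\psi_v=t_{vw}\,(w-v)\qquad\text{for all compact edges }[v,w].
\end{equation}
These points are unique up to a common translation.
\end{lemma}

\begin{proof}
If the points exist, then the sums telescope. Uniqueness follows from Lemma~\ref{lem:connected} with $a=0$. For existence, choose a linear height function which separates the vertices and is positive on $\tail(P)\setminus\{0\}$. We define the $\psi_v$ from the bottom up, the first one arbitrarily. At a later vertex $v$, each descending edge proposes a value for $\psi_v$ via \eqref{eq:psi}. By Lemma~\ref{lem:connected}, applied to the vertex figure at $v$, it suffices to compare two descending edges that lie on a common $2$-face. This face has $v$ as its highest point, so it is compact, and its closing condition says that the two proposals agree.
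\end{proof}

\subsection{The ambient space}
We recall the definitions of \cite[Section~5]{ACF}. For a compact edge $[v,w]$, let $g\geq1$ be the smallest integer such that the line through $gv$ and $gw$ meets $N$. The half open edge $[v,w)$ is \emph{short} if $g\cdot[v,w)$ contains fewer than $g$ lattice points.

\begin{definition}\label{def:TP}
The space $\cT(P)$ consists of the real tuples $\xi=(t_{vw},s_v)$, indexed by the compact edges and the vertices, which satisfy the closing conditions and
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $s_v=0$ if $v\in N$;
\item\label{T2} $s_v=s_w$ if $[v,w]$ is a compact edge without lattice points;
\item\label{T3} $s_v=t_{vw}$ if $[v,w)$ is a short half open edge.
\end{enumerate}
The subgroup $\cT_\ZZ(P)$ is defined by $s_v\in\ZZ$ and $(t_{vw}-s_v)v-(t_{vw}-s_w)w\in N$, for all vertices and compact edges. The linear forms on $\cT(P)$ that are integral on $\cT_\ZZ(P)$ form the group $\cT^*_\ZZ(P)$.
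\end{definition}

\subsection{Understanding short edges}
The hypotheses of \ref{T2} and \ref{T3} can be read off from the affine functions with values in $[0,1)$ on the edge.

\begin{lemma}\label{lem:short}
Let $[v,w]$ be a compact edge.
\begin{enumerate}[label={\upshape(\roman*)}]
\item It contains no lattice point if and only if some $a\in L$ has $a(v),a(w)\in(0,1)$.
\item The half open edge $[v,w)$ is short if and only if some $a\in L$ has $0\leq a(w)<a(v)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a suitable basis of $N$ we have $w=(\beta,p)$ and $v=(\alpha,p)$ with rational numbers $\beta<\alpha$. Then $g$ is the least common denominator of the entries of $p$. So the restrictions of the elements of $L$ to the line of the edge are exactly the functions
\[
z\mapsto mz+y,\qquad m\in\ZZ,\quad y\in\tfrac1g\ZZ.
\]
Moreover, $[v,w)$ is short if and only if $(\beta,\alpha]\cap\frac1g\ZZ$ has fewer than $g$ elements.

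(i) A function as in the statement takes no integral value on the edge, so there are no lattice points. Conversely, use the constant $\frac1g$ if $g\geq2$, and use $z-\lfloor\beta\rfloor$ if $g=1$.

(ii) A function as in the statement embeds $(\beta,\alpha]\cap\frac1g\ZZ$ into $(0,1)\cap\frac1g\ZZ$, which has $g-1$ elements. Conversely, let $[v,w)$ be short, and let $y\in\frac1g\ZZ$ be maximal with $y\leq\beta$. The $g$ numbers $y+\frac1g,\dots,y+1$ exceed $\beta$, so they cannot all be at most $\alpha$. Hence $\alpha<y+1$, and we use $z-y$.
\end{proof}

Given a vertex $v$, a number $s_v\in\RR$ and a point $\psi_v\in N_\RR$, define a homomorphism $u_v:L\to\RR$ by
\begin{equation}\label{eq:u}
u_v(a):=s_v\,a(v)-\pair{\psi_v}{c}\qquad\text{for }a=[c,k].
\end{equation}
Every homomorphism $L\to\RR$ can be written in this form, with $s_v$ its value at $R$. The following lemma is the core of the proof.

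\begin{lemma}\label{lem:glue}
Let $[v,w]$ be a compact edge, and let $u_v,u_w$ be as in \eqref{eq:u}. They agree on $B_v\cap B_w$ if and only if $\psi_w-\psi_v=t_{vw}(w-v)$ for some $t_{vw}\in\RR$ and the equations \ref{T2} and \ref{T3} hold for this edge, in both orientations.
\end{lemma}

\begin{proof}
Let $A:=\{a\in L: a(v),a(w)\in[0,1)\}$. By Lemma~\ref{lem:local}, $u_v$ and $u_w$ agree on $B_v\cap B_w$ if and only if they agree on $A$. Every $c\in M$ orthogonal to $w-v$ has a positive multiple which is the linear part of an $a\in A$ vanishing on the edge. So agreement on $A$ forces $\pair{\psi_w-\psi_v}{c}=0$ for all these $c$. In both directions of the proof we may therefore assume that $\psi_w-\psi_v=t_{vw}(w-v)$. Then
\begin{equation}\label{eq:diff}
u_v(a)-u_w(a)=(s_v-t_{vw})\bigl(a(v)-a(w)\bigr)+(s_v-s_w)\,a(w).
\end{equation}

Assume \ref{T2} and \ref{T3}, and let $a\in A$. By symmetry, we may suppose $a(v)\geq a(w)$. We use Lemma~\ref{lem:short}. If $a(v)>a(w)$, then $[v,w)$ is short, so $s_v=t_{vw}$. If $a(w)>0$, then the edge has no lattice point, so $s_v=s_w$. Thus both summands in \eqref{eq:diff} vanish.

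Assume now that $u_v=u_w$ on $A$. If the edge has no lattice point, take $a$ from Lemma~\ref{lem:short}(i). Both $a$ and $R-a$ lie in $A$, so $s_v=u_v(R)=u_w(R)=s_w$. This is \ref{T2}. If $[v,w)$ is short, take $a$ from Lemma~\ref{lem:short}(ii). The second summand in \eqref{eq:diff} vanishes as before, by \ref{T2}. Hence so does the first, which gives $s_v=t_{vw}$. The other orientation is symmetric.
\end{proof}

\section{The universal co-Cartesian extension}\label{sec:univ}

\subsection{Lifting the boundary}
Fix a vertex $v_*$. As in \cite[Convention~6.1]{ACF}, if $v_*\in N$, then we translate $P$ so that $v_*=0$. For $\xi\in\cT(P)$, let $\psi_v(\xi)$ be the solution of \eqref{eq:psi} with $\psi_{v_*}(\xi)=s_{v_*}v_*$. It depends linearly on $\xi$. So for each $a\in L$, formula \eqref{eq:u} defines a linear form $u_v(a)$ on $\cT(P)$.

Let $\one$ be the tuple with all $t_{vw}=1$, with $s_v=0$ for $v\in N$, and with $s_v=1$ otherwise. It lies in $\cT_\ZZ(P)$; for \ref{T3}, note that $v\notin N$ whenever $[v,w)$ is short, by Lemma~\ref{lem:short}(ii). We obtain a homomorphism
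\[
\pi:M\oplus\cT^*_\ZZ(P)\to L,\qquad[c,\theta]\mapsto[c,\theta(\one)].
\]

\begin{proposition}\label{prop:lifting}
For $b=[c,k]\in B_v$ put $f(b):=[c,u_v(b)]$. This is a well-defined quasilinear function $f:B\to M\oplus\cT^*_\ZZ(P)$, and $\pi\circ f=\id_B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:connected}, the vertices $v$ with $b\in B_v$ span a connected graph. By Lemma~\ref{lem:glue}, $u_v(b)$ does not change along its edges. So $f(b)$ is independent of $v$. If $a,b\in B$ and $a+b\in B_v$, then $a,b\in B_v$. Since $u_v$ is additive, $f$ is quasilinear.

For integrality, write $u_v(b)=ks_v-\pair{\psi_v-s_vv}{c}$. The point $\psi_v-s_vv$ is zero for $v=v_*$, and along an edge from $v$ to $w$ it changes by $(t_{vw}-s_w)w-(t_{vw}-s_v)v$. Hence it lies in $N$ for $\xi\in\cT_\ZZ(P)$.

At $\xi=\one$ we have $\psi_v=v$. We also have $s_vb(v)=b(v)$, because $b(v)=0$ if $v\in N$. So $u_v(b)$ takes the value $b(v)-\pair{v}{c}=k$.
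\end{proof}

Write $f([c,\eta_\ZZ(c)])=[c,\teta(c)]$. To make this explicit, choose a path $v_*=v_0,\dots,v_n=v$ of compact edges to a vertex $v$ minimizing $c$. Then
\[
\teta(c)=\bigl(\eta_\ZZ(c)+\pair{v}{c}\bigr)s_v-\pair{v_*}{c}\,s_{v_*}-\sum_{j=1}^n\pair{v_j-v_{j-1}}{c}\,t_{v_{j-1}v_j},
\]
which is the lifting of \cite[Definitions~6.2 and~6.7]{ACF}.

\subsection{Belonging to the category}
\begin{definition}[{\cite[Definition~7.1]{ACF}}]
With $c,c_1,c_2$ running through $\tail(P)^\vee\cap M$, put
\[
\tT:=\spann\bigl\{[0,\teta(c_1)+\teta(c_2)-\teta(c_1+c_2)]\bigr\},\qquad
\tS:=\tT+\spann\bigl\{[c,\teta(c)]\bigr\}.
\]
\end{definition}

\begin{proposition}\label{prop:belongs}
The semigroups $\tT\subseteq\tS\subseteq M\oplus\cT^*_\ZZ(P)$ are finitely generated, and $\pi$ makes them a co-Cartesian extension of $(T,S)$.
\end{proposition}

\begin{proof}
The given generators of $\tT$ are the elements $f(a,b)$, so $(\tT,\tS)=(T_f,S_f)$. Apply Proposition~\ref{prop:criterion}(i) and (ii).
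\end{proof}

\begin{example}
In Example~\ref{ex:pinkham}, the space $\cT(P)$ is $\RR^3$ with coordinates $t,s_v,s_w$. With $v_*=v$, the values of $\teta$ at $2,1,-1,-2$ are $s_v$, $s_v$, $t+\frac12(s_w-s_v)$, $2t-s_v$. The minimal sums of the $h_i$ outside $B$ are $2h_{\pm1}$ and $h_i+h_{-j}$ with $i,j\in\{1,2\}$. By the proof of Proposition~\ref{prop:criterion}(ii), they yield generators of $\tT$. These are $s_v$, $s_w$, $t\pm\frac12(s_v-s_w)$ and two redundant ones, in agreement with \cite[Example~6.12]{ACF}.
\end{example}

\section{The initial object property}\label{sec:initial}

\begin{theorem}[{\cite[Theorem~8.2]{ACF}}]\label{thm:main}
Let $P$ be a rational polyhedron with at least one vertex. Then $(\tT,\tS)$ admits exactly one morphism to each co-Cartesian extension of $(T,S)$.
\end{theorem}

By Proposition~\ref{prop:criterion}(iii), we only have to show that every quasilinear function $f':B\to\RR$ factors through $f$. Fix such a function $f'$.

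\subsection{Recovering the linear pieces}
\begin{lemma}\label{lem:vertex}
For each vertex $v$ there is a homomorphism $u'_v:L\to\RR$ which agrees with $f'$ on $B_v$ and satisfies $u'_v(R)=0$ if $v\in N$.
\end{lemma}

\begin{proof}
Put $L_v:=\{a\in L:a(v)=0\}$ and $S_v:=S\cap L_v$. The semigroup $S_v$ is contained in $B_v$, so $f'$ is additive on it. By Lemma~\ref{lem:local} we have $L_v=S_v-S_v$. Hence $f'|_{S_v}$ extends to a homomorphism $u'_v$ on $L_v$. If $v\in N$, then $B_v=S_v$ and $L=L_v\oplus\ZZ R$, and we set $u'_v(R):=0$.

Otherwise, the values of $L$ at $v$ form a group $\frac1q\ZZ$ with $q\geq2$. By Lemma~\ref{lem:local} there is an $h\in B_v$ with $h(v)=\frac1q$. Then $L=L_v\oplus\ZZ h$, and we set $u'_v(h):=f'(h)$. Let $b\in B_v$ with $b(v)=\frac jq$. Since $b-jh\in L_v$, there are $e,e'\in S_v$ with $b+e=jh+e'$. This element lies in $B_v$, so $f'(b)+f'(e)=jf'(h)+f'(e')$. Thus $f'(b)=u'_v(b)$.
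\end{proof}

\subsection{Recovering the parameters}
\begin{proposition}\label{prop:classify}
There are $\xi\in\cT(P)$ and $p\in N_\RR$ such that
\[
f'([c,\eta_\ZZ(c)])=\teta(c)(\xi)-\pair{p}{c}\qquad\text{for all }c\in\tail(P)^\vee\cap M.
\]
\end{proposition}

\begin{proof}
Write each $u'_v$ in the form \eqref{eq:u}, with data $s_v\in\RR$ and $\psi'_v\in N_\RR$. Then \ref{T1} holds. For each compact edge $[v,w]$, both $u'_v$ and $u'_w$ equal $f'$ on $B_v\cap B_w$. So Lemma~\ref{lem:glue} provides numbers $t_{vw}$ such that $\psi'_w-\psi'_v=t_{vw}(w-v)$ and \ref{T2}, \ref{T3} hold. By Lemma~\ref{lem:closing}, the tuple $\xi:=(t_{vw},s_v)$ lies in $\cT(P)$, and $\psi'_v=\psi_v(\xi)+p$ with $p$ independent of $v$. For $b=[c,k]\in B_v$ we get $f'(b)=u'_v(b)=u_v(b)(\xi)-\pair{p}{c}$.
\end{proof}

\subsection{Concluding the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:classify} we have $f'=\varphi\circ f$, where $\varphi([c,\theta]):=\theta(\xi)-\pair{p}{c}$. So Proposition~\ref{prop:criterion}(iii) applies to $(T_f,S_f)=(\tT,\tS)$.
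\end{proof}

\begin{remark}\label{rem:torsion}
Theorem~\ref{thm:main} would be false if the ambient groups were allowed to have torsion. Let $P$ be the triangle with vertices $v_0=(0,0)$, $v_1=(2,1)$, $v_2=(1,2)$. Then $\cT(P)=\RR\cdot\one$, so $\pi$ embeds $\tS$ into $L$. Define $\chi:B\to\ZZ/3$ to be $0$ on $B_{v_0}\cup B_{v_1}$ and $[c,k]\mapsto\pair{v_2}{c}$ on $B_{v_2}$. Since $v_1\equiv-v_2$ modulo $3$, this is well-defined, and it is quasilinear. It is not zero, but it vanishes on $B_{v_0}\cup B_{v_1}$, which generates $L$. So $\chi$ does not extend to a homomorphism on $L$. The proof of Proposition~\ref{prop:criterion}(i) applies to $(\id,\chi):B\to L\oplus\ZZ/3$, and it yields an extension that receives no morphism from $(\tT,\tS)$.
\end{remark}

\end{document}
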